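\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]

\newcommand{\re}{\mathbb R}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[2D Navier-Stokes flows at rest at infinity]{Algebraic decay, energy identity
and Liouville theorem for steady 2D Navier-Stokes flows without large eddies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study steady Navier-Stokes flows in a plane exterior domain which have finite
Dirichlet integral and zero flux, and which tend to zero at infinity.
Three long-standing questions ask whether such a flow decays at an algebraic rate,
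whether it satisfies the energy identity, and whether it is trivial when it vanishes
on the boundary. We show that the only possible obstruction is an infinite sequence
of growing eddies. If the flux circulating in the eddies at distance $r$ is
$O(r^\beta)$ with $\beta<3/8$, in particular if the closed streamlines or the
stagnation points stay in a bounded set, then all three answers are affirmative.
No smallness, symmetry or a priori rate of decay is assumed.
The proof rests on a pointwise bound of the vorticity in terms of the stream function.
\end{abstract}

\maketitle

\section{Introduction}
\footnote[0]{2020 Mathematics Subject Classification. 35Q30; 35B40; 35B53; 76D05}

Let $v=(v_1,v_2)$ and $p$ be a smooth solution of the stationary Navier-Stokes equations
\begin{equation}\label{sns}
 -\Delta v+(v\cdot\nabla)v+\nabla p=0,\qquad \diver v=0
\end{equation}
in the region $\{x\in\re^2;\ r=|x|\ge r_0\}$, and let
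$\omega=\partial_1v_2-\partial_2v_1$ be its vorticity.
The solutions constructed by Leray \cite{Le} satisfy
\begin{equation}\label{FDI}
 \int_{r>r_0}|\nabla v|^2\,dx<\infty .
\end{equation}
By the work of Gilbarg--Weinberger \cite{GW}, Amick \cite{Am} and
Korobkov--Pileckas--Russo \cite{KPR19,KPR20}, every solution in this class converges
uniformly to a constant vector $v_\infty$. Moreover, after normalizing the pressure,
\begin{equation}\label{GW}
 p=o(1),\qquad \omega=o(r^{-3/4})\qquad(r\to\infty).
\end{equation}
Kozono--Terasawa--Wakasugi \cite{KTW} obtained decay estimates of $\omega$ and
$\nabla v$, and a Liouville theorem in the whole plane, when $\nabla v\in L^q$ with $q>2$.

If $v_\infty\ne0$, then the flow behaves at infinity like an Oseen flow
(Sazonov \cite{Sa}; see also \cite{Ga}). Far less is known if $v_\infty=0$.
The estimates of \cite{KR25,KZ} control the mean velocity on circles by the tail
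of the Dirichlet integral, but they do not provide a rate.
To our knowledge the following questions are open for general data;
see \cite{Am}, \cite[Chapter XII]{Ga} and \cite{KR23}.
\begin{itemize}
\item[(a)] Does $v$ decay at an algebraic rate, at least when the flux is zero?
\item[(b)] Does $v$ satisfy the energy identity?
\item[(c)] If $v$ is a flow outside an obstacle and vanishes on its boundary, is $v\equiv0$?
\end{itemize}
Question (c) is the Liouville problem in exterior domains. It is closely tied to
Leray's problem of the flow past an obstacle at large Reynolds numbers.

In this paper we reduce the three questions to a condition on the streamline pattern.
We assume throughout that \eqref{sns} and \eqref{FDI} hold and that
\begin{equation}\label{zero}
 \lim_{r\to\infty}v(x)=0,\qquad \int_{r=r_0}v\cdot n\,ds=0 .
\end{equation}
Then $v=\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi)$ for a stream function $\psi$,
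and $\omega=\Delta\psi$. We define
\[
 \psi_*(x)=\sup\bigl\{k\ge0;\ x\text{ lies in an unbounded component of }\{|\psi|>k\}\bigr\},
\]
with $\sup\emptyset=0$. If $k>\max_{r=r_0}|\psi|$ is a regular value of $|\psi|$
between $\psi_*(x)$ and $|\psi(x)|$, then $x$ is surrounded by a closed streamline on
which $|\psi|=k$. Thus, up to a bounded error, $|\psi(x)|-\psi_*(x)$ is the flux which
circulates around $x$ in an eddy. Our condition is
\begin{equation}\tag{E$_\beta$}
 |\psi(x)|-\psi_*(x)=O(r^\beta)\qquad(r\to\infty).
\end{equation}
It does not depend on the additive constant in $\psi$, and it always holds with $\beta=1$.
It holds with $\beta=0$ if there is no closed streamline, or no stagnation point,
outside some disc. It does not restrict the size of $\psi$ on open streamlines.

We begin with two estimates of the vorticity, the first of which is unconditional.

\begin{theorem}\label{thm1}
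Let $v$ satisfy \eqref{sns}, \eqref{FDI} and \eqref{zero}.

\noindent{\rm (i)} There is a constant $C$ such that
$|\omega(x)|\le C(1+\psi_*(x))^{-3/2}$ for all $x$.

\noindent{\rm (ii)} If {\rm (E$_\beta$)} holds with some $\beta<3/8$, then
\begin{equation}\label{dini}
 \int_1^\infty k\sup_{|\psi|\ge k}|\omega|\,dk<\infty .
\end{equation}
In particular, $|\omega|\le C(1+|\psi|)^{-2}$.
\end{theorem}

The next theorem concerns question (a).

\begin{theorem}[Algebraic decay]\label{thm2}
Let $v$ satisfy \eqref{sns}, \eqref{FDI}, \eqref{zero} and {\rm (E$_\beta$)}.

\noindent{\rm (i)} If $2/3\le\beta<1$, then
$R^{-2}\int_{r_0<r<R}|v|^2dx=O(R^{-(1-\beta)/2})$.

\noindent{\rm (ii)} If $2/3\le\beta<3/4$, then $v=O(r^{-(3-4\beta)/20})$.

\noindent{\rm (iii)} If $\beta<3/8$, then $v=O(r^{-1/12})$ and $\psi=O(r^{7/8})$.

\noindent{\rm (iv)} If $\beta<3/8$ and the flow is symmetric, i.e.,
$\psi(x_1,-x_2)=-\psi(x_1,x_2)$, then $\psi=O(r^{2/3})$.
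\end{theorem}

\begin{remark}
{\rm (i)} Since {\rm (E$_\beta$)} becomes weaker as $\beta$ increases, the lower bound
$\beta\ge2/3$ is no restriction.

\noindent{\rm (ii)} The zero flux condition cannot be dropped. For $1<\phi<2$,
Hamel's flow $v=-\phi r^{-2}x+r^{-\phi}x^\perp$ satisfies \eqref{sns} and \eqref{FDI}
and has no closed streamline, but it decays only like $r^{1-\phi}$.

\noindent{\rm (iii)} The exponent $2/3$ in {\rm (iv)} corresponds to the rate $r^{-1/3}$,
which Guillod--Wittwer \cite{GuWi} predicted for flows with nonzero net force.
We do not expect the other exponents to be optimal.
\end{remark}

We turn to questions (b) and (c). Let $\Phi=p+\frac12|v|^2$ be the head pressure.
On the circle $r=R$ we write $v_n=v\cdot x/R$ and $v_\tau=v\cdot x^\perp/R$,
where $x^\perp=(-x_2,x_1)$.

\begin{theorem}[Energy identity]\label{thm3}
Let $v$ satisfy \eqref{sns}, \eqref{FDI}, \eqref{zero} and {\rm (E$_\beta$)} with some
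$\beta<3/8$. Then no energy is exchanged with infinity, that is,
\begin{equation}\label{energy}
 \int_{r>R}\omega^2\,dx=\int_{r=R}(\Phi v_n-\omega v_\tau)\,ds
 \qquad\text{for all }R\ge r_0 .
\end{equation}
\end{theorem}

\begin{corollary}[Liouville type theorem]\label{cor}
Let $\Omega\subset\re^2$ be an exterior domain with smooth boundary. Let $v$ be a smooth
solution of \eqref{sns} in $\overline\Omega$ with $\nabla v\in L^2(\Omega)$,
$v=0$ on $\partial\Omega$ and $v\to0$ at infinity.
If {\rm (E$_\beta$)} holds with some $\beta<3/8$, then $v\equiv0$.
In particular, $v\equiv0$ if its closed streamlines, or its stagnation points,
lie in a bounded set.
\end{corollary}

\begin{remark}
{\rm (i)} We do not settle {\rm (a)--(c)} unconditionally. What we prove is that a
counterexample must contain infinitely many eddies, at distances $r_j\to\infty$,
whose fluxes grow at least like $r_j^{3/8-o(1)}$.
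We do not know whether such a cascade of eddies can exist.

\noindent{\rm (ii)} Leray's solutions for the flow past an obstacle are nontrivial
at every Reynolds number \cite{KPR21}. By Corollary \ref{cor} they have a nonzero
limit at infinity unless they contain such a cascade.

\noindent{\rm (iii)} For steady Euler flows, the absence of stagnation points is known
to force rigidity; see Hamel--Nadirashvili \cite{HN}. Our method is different.
\end{remark}

Let us describe the proof. Vorticity enters an open streamline only by diffusion,
and diffusion across a stream of flux $k$ requires a circulation of order $k^2$ along
the stream. We make this precise by means of Amick's function $\Phi-\omega\psi$
\cite{Am}, and obtain Theorem \ref{thm1} (i). Decay then follows from the Cauchy
integral formula, which was applied to $v_1-iv_2$ in \cite{GW,KTW} and which we apply to
its square. Finally, a wake which carries energy to infinity must have
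$|\omega|\psi^2$ of order one, in an averaged sense. Its circulation would make both
$\psi$ and $-\psi$ large nearby, and this is excluded by a Phragm\'en--Lindel\"of
inequality for two domains.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

We extend $\psi$ smoothly to $\re^2$ and put $v=\nabla^\perp\psi$ and $\omega=\Delta\psi$
everywhere. Then $v$ and $\omega$ are bounded and $\omega\in L^2(\re^2)$.
We fix $k_0\ge1$ with $k_0>\max_{r\le r_0}|\psi|$.
The constants $c,C>0$ may depend on the solution and on the exponents, but not on
points, radii or levels. We may assume that $\beta>0$.
For $r\ge r_0$ the equations \eqref{sns} give
\begin{equation}\label{eqs}
 \nabla\Phi=\nabla^\perp\omega+\omega\nabla\psi,\qquad
 \Delta\omega=v\cdot\nabla\omega,\qquad
 \Delta\Phi-v\cdot\nabla\Phi=\omega^2 .
\end{equation}
By \eqref{GW} and \eqref{zero}, both $\omega$ and $\Phi$ tend to zero at infinity.
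For $\kappa\in\re$, Amick's function $\gamma_\kappa=\Phi-\omega(\psi-\kappa)$ satisfies
\begin{equation}\label{gamma}
 \nabla\gamma_\kappa=\nabla^\perp\omega-(\psi-\kappa)\nabla\omega .
\end{equation}

\subsection{Proof of the first estimate of the vorticity}
The first lemma is a form of the level set estimate for $\Phi$ used in \cite{KPR20}.

\begin{lemma}\label{lem_phi}
For every interval $I$ we have $\int_{\{r>r_0,\ \Phi\in I\}}|\nabla\Phi|^2dx\le C|I|$.
\end{lemma}
\begin{proof}
Since $\nabla\Phi=0$ a.e.\ on $\{\Phi=0\}$, we may assume that $0\notin\overline I$.
Let $g(t)=\int_0^t1_I$ and $G(t)=\int_0^tg$.
Then $g(\Phi)$ and $G(\Phi)$ vanish for large $r$, and $|g|\le|I|$.
We multiply the last equation of \eqref{eqs} by $g(\Phi)$ and integrate over $r>r_0$.
As $g(\Phi)v\cdot\nabla\Phi=\diver(G(\Phi)v)$, the integral in question equals
$-\int g(\Phi)\omega^2dx$ plus integrals over $r=r_0$. Each of these is bounded by $C|I|$.
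\end{proof}

\begin{lemma}\label{lem_osc}
Let $\sigma$ and $\kappa$ be regular values of $\omega$ and $\psi$, respectively.
Let $U\Subset\{r>r_0\}$ be a domain with
$\partial U\subset\{\omega=\sigma\}\cup\{\psi=\kappa\}$. Then
\[
 \osc_U\gamma_\kappa\le\int_{\partial U\cap\{\omega=\sigma\}}|\nabla\omega|\,ds
 +\int_{\partial U\cap\{\psi=\kappa\}}|\nabla\omega|\,ds .
\]
\end{lemma}
\begin{proof}
By \eqref{gamma}, $\nabla^\perp\gamma_\kappa\cdot\nabla\omega=-|\nabla\omega|^2$, and
$\nabla\gamma_\kappa$ vanishes only where $\nabla\omega$ does. Hence $\omega$ is strictly
monotone along every regular level curve of $\gamma_\kappa$. Such a curve is not closed,
so it cannot stay in $U$. By Sard's theorem, almost every point of the interval
$\gamma_\kappa(U)$ therefore belongs to $\gamma_\kappa(\partial U)$.
Again by \eqref{gamma}, the tangential derivative of $\gamma_\kappa$ is bounded by
$|\nabla\omega|$ both on $\{\omega=\sigma\}$ and on $\{\psi=\kappa\}$.
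This bounds the measure of $\gamma_\kappa(\partial U)$ as claimed.
\end{proof}

Now suppose that $x_0$, $k$ and $s$ satisfy
\begin{equation}\label{setting}
 k\ge k_0,\qquad \psi_*(x_0)>2k,\qquad |\omega(x_0)|=4s>0 .
\end{equation}
For $1\le\lambda\le2$ let $V_\lambda$ be the component of
$\{|\omega|>\lambda s,\ |\psi|>\lambda k\}$ which contains $x_0$.
These domains decrease with $\lambda$ and are relatively compact in $\{r>r_0\}$.
Neither $\omega$ nor $\psi$ changes sign in $V_1$. We put
\[
 Y(\lambda)=\int_{V_\lambda}|\nabla\omega|^2dx,\qquad
 Z(\lambda)=\int_{V_\lambda}\omega^2|v|^2dx .
\]
Note that $Z(1)\le\|v\|_\infty^2\|\omega\|_2^2\le C$.

\begin{lemma}\label{lem_V}
Assume \eqref{setting}. For $1\le\lambda<\lambda'\le2$ and $h=\lambda'-\lambda$ we have
\begin{align}
 Y(\lambda')&\le 4h^{-2}k^{-2}Z(\lambda),\label{cacc}\\
 Z(3/2)&\ge cs^2k^3,\label{lower}\\
 Z(\lambda')&\le Ch^{-3}\frac{Z(\lambda)}{sk^2}+C\sup_{V_1}|\omega\psi| .\label{upper}
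\end{align}
\end{lemma}
\begin{proof}
Let $u=|\omega|-\lambda s$ and $\zeta=\min\{1,(|\psi|-\lambda k)/(hk)\}$ in $V_\lambda$.
We multiply $\Delta u=v\cdot\nabla u$ by $u\zeta^2$, which vanishes on $\partial V_\lambda$.
The transport term drops out because $v\cdot\nabla\zeta=0$.
Thus $\int\zeta^2|\nabla u|^2\le4\int u^2|\nabla\zeta|^2$, which gives \eqref{cacc}.

Let $\epsilon$ be the sign of $\psi$ in $V_1$, and put
$O(\xi)=\osc_{V_\xi}\gamma_{\epsilon\xi k}$.
Lemma \ref{lem_osc} applies to $V_\xi$ for almost every $\xi$, and
$\partial V_\xi\subset V_{\lambda'}$ if $\xi>\lambda'$.
By the coarea formula, the bound $|\omega|>s$ and \eqref{cacc},
\begin{equation}\label{Oint}
 \int_{\lambda'}^2O(\xi)\,d\xi
 \le\int_{V_{\lambda'}}\Bigl(\frac{|\nabla\omega|^2}{s}+\frac{|\nabla\omega||v|}{k}\Bigr)dx
 \le\frac{Y(\lambda')}{s}+\frac{\sqrt{Y(\lambda')Z(\lambda')}}{sk}
 \le\frac{CZ(\lambda)}{h^2sk^2}.
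\end{equation}

The component of $\{|\psi|>2k\}$ containing $x_0$ is unbounded, and $\omega\to0$ at infinity.
Following a path from $x_0$ in this component, we find $x_1\in V_2$ with $|\omega(x_1)|=3s$.
We have $\gamma_\kappa-\gamma_{\kappa'}=(\kappa-\kappa')\omega$.
Evaluating this identity at $x_0$ and $x_1$, we get
\[
 sk|\xi-\xi'|\le O(\xi)+O(\xi')\qquad(1\le\xi,\xi'\le2).
\]
We integrate over $\xi,\xi'\in(7/4,2)$ and use \eqref{Oint} with $\lambda=3/2$ and
$\lambda'=7/4$. This proves \eqref{lower}.

Finally, \eqref{Oint} with $\lambda+h/2$ in place of $\lambda'$ gives some
$\xi\in(\lambda+h/2,\lambda')$ with $O(\xi)\le Ch^{-3}Z(\lambda)/(sk^2)$.
The interval $\Phi(V_{\lambda'})$ has length at most $O(\xi)+2\sup_{V_1}|\omega\psi|$,
and $\omega^2|v|^2\le2|\nabla\Phi|^2+2|\nabla\omega|^2$ by \eqref{eqs}.
Hence \eqref{upper} follows from Lemma \ref{lem_phi}, \eqref{cacc} and $s\le C$.
\end{proof}

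\begin{proof}[Proof of Theorem \ref{thm1} {\rm (i)}]
If $\psi_*(x_0)\ge3k_0$ and $\omega(x_0)\ne0$, we take $k=\psi_*(x_0)/3$.
Then \eqref{lower} gives $s^2k^3\le C$. At all other points we use the boundedness of $\omega$.
\end{proof}

Under (E$_\beta$), a point with $\psi_*\le|\psi|/2$ satisfies $|\psi|\le C(1+r)^\beta$.
Hence, by \eqref{GW},
\begin{equation}\label{ineddy}
 |\omega|\le C(1+|\psi|)^{-3/(4\beta)}\qquad\text{wherever }\psi_*\le|\psi|/2 .
\end{equation}
The exponent $3/(4\beta)$ exceeds $2$ exactly when $\beta<3/8$.
Let us consider the property
\begin{equation}\tag{P$_\theta$}
 |\omega|\le C(1+|\psi|)^{-\theta}\quad\text{in }\re^2 .
\end{equation}

\begin{lemma}\label{lem_theta}
If {\rm (E$_\beta$)} holds with $\beta<3/8$, then {\rm (P$_\theta$)} holds for every $\theta<2$.
\end{lemma}
\begin{proof}
For $\theta=3/2$ this follows from Theorem \ref{thm1} (i) and \eqref{ineddy}.
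It suffices to show that (P$_\theta$) with $3/2\le\theta<2$ implies (P$_{1+\theta/2}$).
By \eqref{ineddy} we need only consider points $x_0$ which satisfy \eqref{setting}
with $k=|\psi(x_0)|/4$, and for which $sk^2\ge1$.
We have $\sup_{V_1}|\omega\psi|\le Ck^{1-\theta}$.
Applying \eqref{upper} $N$ times between $\lambda=1$ and $\lambda=3/2$, we obtain
\[
 cs^2k^3\le Z(3/2)\le C_N\bigl((sk^2)^{-N}+k^{1-\theta}\bigr).
\]
Thus $s\le C_Nk^{-2+1/(N+2)}$ or $s\le C_Nk^{-1-\theta/2}$, and it remains to take $N$ large.
\end{proof}

\subsection{Proof of the decay of the velocity}

\begin{lemma}\label{lem_vo}
Let $\theta>1$, $R\ge1$ and $\kappa\ge R^{1/\theta}$.
If $|\omega|\le C|\psi|^{-\theta}$ in $B_R(x)\cap\{|\psi|\ge\kappa\}$, then
$\int_{B_R(x)}|v||\omega|\,dy\le C\sqrt{\kappa R}$.
\end{lemma}
\begin{proof}
We multiply $\Delta\psi=\omega$ by $\eta\max\{-k,\min\{\psi,k\}\}$, where $\eta$ is a
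cut-off function for $B_R(x)$ in $B_{2R}(x)$. For every $k>0$ this gives
\[
 \int_{B_R(x)\cap\{|\psi|<k\}}|v|^2dy\le Ck\int_{B_{2R}(x)}(|\omega|+R^{-1}|v|)\,dy\le CkR .
\]
By the Schwarz inequality, the set $\{|\psi|<\kappa\}$ contributes at most
$C\|\omega\|_2\sqrt{\kappa R}$ to $\int|v||\omega|$, and the set $\{k\le|\psi|<2k\}$ with
$k=2^j\kappa$ contributes at most $Ck^{-\theta}R\sqrt{kR}$.
We sum over $j\ge0$ and use $\kappa^{-\theta}R\le1$.
\end{proof}

The function $w=v_1-iv_2$ satisfies $\partial_{\bar z}w=-i\omega/2$, and so
$\partial_{\bar z}(w^2)=-iw\omega$. We apply the Cauchy--Pompeiu formula to $w^2$ in
large discs. Since $w\to0$ at infinity, we obtain
$|v(x)|^2\le\pi^{-1}\int_{\re^2}|v||\omega||x-y|^{-1}dy$. Averaging over a disc gives
\begin{equation}\label{mean}
 \frac1{\rho^2}\int_{B_\rho(x)}|v|^2dy
 \le C\sum_{j\ge0}\frac1{2^j\rho}\int_{B_{2^j\rho}(x)}|v||\omega|\,dy .
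\end{equation}
The same formula for $w$, averaged over the radius, and \eqref{GW} give
\begin{equation}\label{point}
 |v(x)|\le C\Bigl(\frac1{\rho^2}\int_{B_\rho(x)}|v|^2dy\Bigr)^{1/2}+C\rho|x|^{-3/4}
 \qquad(0<\rho\le|x|/2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2} {\rm (i)} and {\rm (ii)}]
Let $R\ge1$ and $\kappa=C(|x|+R)^\beta$ with $C$ large, so that $\kappa\ge R^{2/3}$.
In $B_R(x)\cap\{|\psi|\ge\kappa\}$ we have $\psi_*\ge|\psi|/2$.
By Theorem \ref{thm1} (i), Lemma \ref{lem_vo} applies with $\theta=3/2$.
Hence \eqref{mean} yields
\[
 \frac1{\rho^2}\int_{B_\rho(x)}|v|^2dy\le C\rho^{-1/2}(|x|+\rho)^{\beta/2}\qquad(\rho\ge1).
\]
Taking $x=0$ we get (i). Taking $\rho=|x|^{(3+\beta)/5}$ in \eqref{point} we get (ii).
\end{proof}

\begin{lemma}\label{lem_holder}
Assume {\rm (P$_\theta$)} with $1<\theta\le2$, and let $\mu=\frac34+\frac1{4\theta}$.
Then, for all $x,y\in\re^2$ and $\rho>0$,
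\[
 \frac1{\rho^2}\int_{B_\rho(x)}|v|^2\le C\rho^{2\mu-2},\qquad
 |\psi(x)-\psi(y)|\le C|x-y|^\mu .
\]
\end{lemma}
\begin{proof}
For $\rho\ge1$ the first estimate follows from \eqref{mean} and Lemma \ref{lem_vo} with
$\kappa=R^{1/\theta}$. For $\rho<1$ it holds because $v$ is bounded.
Morrey's lemma gives the second estimate.
\end{proof}

\subsection{Proof of the second estimate of the vorticity}
For a disc $B_\rho(x)$ we write
\[
 m_\pm(x,\rho)=\sup_{B_\rho(x)}(\pm\psi)_+,\qquad
 m=\min\{m_+,m_-\},\qquad P=m_+m_- .
\]
We shall use the Alt--Caffarelli--Friedman formula \cite{ACF} in the form of
\cite[Theorem 2.4]{PSU}: if $u_\pm\ge0$ are continuous and subharmonic in $B_R\subset\re^2$
and $u_+u_-=0$, then $t^{-4}\int_{B_t}|\nabla u_+|^2\int_{B_t}|\nabla u_-|^2$ is
nondecreasing in $t$. It implies the classical inequality
\begin{equation}\label{PL}
 \sup_{B_\rho}u_+\,\sup_{B_\rho}u_-\le C\frac{\rho^2}{R^2}\sup_{B_R}u_+\,\sup_{B_R}u_-
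 \qquad(0<\rho\le R).
\end{equation}
Indeed, we may assume that $4\rho\le R$ and that the left-hand side is positive.
By the maximum principle each $u_\pm$ is then positive somewhere on every circle of radius
$t\in(\rho,2\rho)$, and so each also vanishes somewhere on it.
Hence $\sup_{B_\rho}u_\pm\le C\|\nabla u_\pm\|_{L^2(B_{2\rho})}$.
Monotonicity and the Caccioppoli inequality in $B_{R/2}$ give \eqref{PL}.

\begin{lemma}\label{lem_two}
Assume {\rm (P$_\theta$)} with $1<\theta\le2$, and let $\nu=2/(1+\theta)$.
There are constants $C_1$ and $C_2$ such that, if $1\le\rho\le R$ and
$m(x,\rho)\ge C_1R^\nu$, then $P(x,\rho)\le C_2(\rho/R)^2P(x,R)$.
\end{lemma}
\begin{proof}
Where $|\psi|\ge R^\nu$ we have $|\omega|\le\sigma:=CR^{-\nu\theta}$, and $\sigma R^2=CR^\nu$.
Therefore the functions
\[
 u_\pm(y)=\Bigl(\pm\psi(y)-R^\nu-\frac\sigma4\bigl(R^2-|y-x|^2\bigr)\Bigr)_+
\]
are subharmonic in $B_R(x)$, and $u_+u_-=0$. We have $u_\pm\le m_\pm(x,R)$.
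If $C_1$ is large, then also $\sup_{B_\rho(x)}u_\pm\ge m_\pm(x,\rho)/2$.
We conclude by \eqref{PL}.
\end{proof}

\begin{lemma}\label{lem_min}
If {\rm (E$_\beta$)} holds with $\beta<3/8$, then $m(x,\rho)\le C\rho^{3/4}$
for all $x\in\re^2$ and $\rho\ge1$.
\end{lemma}
\begin{proof}
Let $\mu$ and $\nu$ be as in Lemmas \ref{lem_holder} and \ref{lem_two}, and put
$a_*=2-\mu-\nu$. As $\theta\to2$ we have $\nu\to2/3$ and $a_*/\nu\to11/16$.
By Lemma \ref{lem_theta} we may thus fix $\theta<2$ such that (P$_\theta$) holds,
$\nu<3/4$ and $a_*/\nu>2/3$.

If $m>0$, then $\psi$ vanishes somewhere in the disc, and so $m_\pm\le C\rho^\mu$.
Consequently $P\le Cm\rho^\mu$, and the estimate
\begin{equation}\label{Pa}
 P(x,\rho)\le C\rho^{2-a}\qquad(x\in\re^2,\ \rho\ge1)
\end{equation}
holds for $a=2-2\mu\in(0,a_*)$.

Suppose that \eqref{Pa} holds for some $a\in(0,a_*)$.
Given a disc $B_\rho(x)$, we define $R$ by $m=C_1R^\nu$.
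Either $R<\rho$, or Lemma \ref{lem_two} applies. Hence
\begin{equation}\label{alt}
 m\le C\rho^\nu\qquad\text{or}\qquad P\le C\rho^2m^{-a/\nu}.
\end{equation}
Since $P\le Cm\rho^\mu$, the first case gives $P\le C\rho^{2-a_*}$, and the second gives
$P\le C\rho^{2-a'}$ with $a'=(2-\mu)a/(a+\nu)\in(a,a_*)$.
So \eqref{Pa} holds with $a'$ in place of $a$.
The iterates of $a\mapsto a'$ converge to $a_*$, and after finitely many steps we obtain
\eqref{Pa} with $a=2\nu/3$. Now \eqref{alt} and $m^2\le P$ prove the lemma.
\end{proof}

The following lemma is the main step. We put
\[
 M(s)=1+\int_{|\omega|>s}|\omega|\,dx .
\]

\begin{lemma}\label{lem_main}
Assume {\rm (E$_\beta$)} with $\beta<3/8$ and \eqref{setting}.
Suppose also that, for some $A\ge1$,
\begin{equation}\label{peak}
 |\omega|\le As\,(k/|\psi|)^{3/2}\qquad\text{wherever }|\psi|\ge k .
\end{equation}
Then $sk^2\le C\bigl(sM(s)+k^{-1/6}\bigr)$, where $C$ may depend on $A$.
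\end{lemma}
\begin{proof}
We write $M=M(s)$ and $T(\lambda)=k^{-1}\int_{V_\lambda}|v|^2dx$.
By \eqref{peak}, in $V_1$ we have $s<|\omega|\le As$ and $k<|\psi|\le Ak$.
Also $|V_1|\le M/s$. From \eqref{lower} we get
\begin{equation}\label{Tlow}
 T(\lambda)\ge ck^2\qquad(1\le\lambda\le3/2).
\end{equation}
To bound $T$ from above, we fix $1\le\lambda<\lambda'\le3/2$ and put
$h=\lambda'-\lambda$, $V=V_{\lambda'}$ and $d=\dist(\cdot,V)$.

\smallskip\noindent{\it Step 1. The size of neighborhoods of $V$.}
Let $\lambda_1=\lambda+h/2$, and define
\[
 \zeta=\min\Bigl\{1,\ \frac2h\Bigl(\min\Bigl\{\frac{|\omega|}s,\frac{|\psi|}k\Bigr\}
 -\lambda_1\Bigr)\Bigr\}
\]
in $V_{\lambda_1}$ and $\zeta=0$ elsewhere. This function is Lipschitz, it equals $1$ in $V$,
and $\int\zeta\le M/s$. By the Schwarz inequality and \eqref{cacc},
\[
 \int|\nabla\zeta|\,dx\le\ell:=C_0h^{-2}\sqrt{\frac{MT(\lambda)}{sk}} .
\]
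Let $\rho_0=\sqrt{k/s}$. In view of \eqref{Tlow} and $M\ge1$, we can choose $C_0$ so large
that $\ell\ge\max\{\rho_0,1\}$.
The variation of $\zeta$ along any line which meets $V$ is at least $2$.
As $V$ is connected, it follows that $\diam V\le\ell$.

Let $B=B_{2\ell}(x_0)$. We claim that
\begin{equation}\label{nbd}
 |B\cap\{d<\rho\}|\le C(\ell\rho+M/s)\qquad(\rho>0).
\end{equation}
If $\diam V\le2\rho$, the left-hand side is at most $C\min\{\rho^2,\ell^2\}$.
Otherwise every circle $\partial B_t(y)$ with $y\in V$ and $t<\rho$ meets $V$, so that
$1\le\int_{\partial B_t(y)}(|\nabla\zeta|+\zeta/(2\pi t))\,ds$.
Integration over $\rho/2<t<\rho$ gives
$\rho^2\le C\int_{B_\rho(y)}(\rho|\nabla\zeta|+\zeta)\,dx$.
We sum this over a maximal $2\rho$-separated set of points $y\in V$, and \eqref{nbd} follows.

Let $\phi=(1+d^2/\rho_0^2)^{-3/5}$. Summing \eqref{nbd} over $\rho=2^j\rho_0$, $j\ge0$, we obtain
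\begin{equation}\label{phi}
 s\int_B\phi\,dx\le C(s\ell\rho_0+M).
\end{equation}

\smallskip\noindent{\it Step 2. An upper bound for $T(\lambda')$.}
Let $W=k(1+d^2/\rho_0^2)^{2/5}$. Then $W=k$ in $V$ and $(k/W)^{3/2}=\phi$.
The function $d^2-|x|^2$ is concave, and hence $\Delta d^2\le4$.
Since $W$ is an increasing concave function of $d^2$ and $k/\rho_0^2=s$, we have
$\Delta W\le Cs\phi$ in the sense of distributions.

By Lemma \ref{lem_min} there is a sign $\epsilon=\pm1$ such that
$\sup_B\epsilon\psi\le C\ell^{3/4}$. We put
\[
 z=\epsilon\psi+(A+2)k-W,\qquad Q=(2A+2)k,\qquad g(z)=\min\{z_+,Q\}.
\]
In $V$ we have $0<z<Q$ and $|\nabla z|=|v|$, whatever the sign $\epsilon$ is.
Let $\eta$ be a cut-off function for $B_\ell(x_0)$ in $B$ with $|\Delta\eta|\le C\ell^{-2}$,
and let $G(z)=\int_0^zg$, so that $0\le G(z)\le Qz_+$.
Testing $-\Delta z\le|\omega|+Cs\phi$ with $\eta g(z)$, we find
\begin{align*}
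 kT(\lambda')\le\int\eta\,\nabla g(z)\cdot\nabla z\,dx
 &\le Q\int_{B\cap\{z>0\}}(|\omega|+Cs\phi)\,dx+\int G(z)\Delta\eta\,dx\\
 &\le Ck\Bigl(\int_{B\cap\{z>0\}}|\omega|\,dx+s\int_B\phi\,dx+\ell^{3/4}+k\Bigr).
\end{align*}
At points where $z>0$ and $W\ge2(A+2)k$ we have $|\psi|\ge W/2\ge k$.
There \eqref{peak} gives $|\omega|\le Cs\phi$.
At points where $W<2(A+2)k$ we have $\phi\ge c$, so that either $|\omega|\le Cs\phi$ or
$|\omega|>s$. Therefore
\[
 \int_{B\cap\{z>0\}}|\omega|\,dx\le Cs\int_B\phi\,dx+M .
\]
We now use \eqref{phi} and $k=s\rho_0^2\le s\ell\rho_0=C_0h^{-2}\sqrt{MT(\lambda)}$.
Together with Young's inequality, they yield
\[
 T(\lambda')\le C\bigl(s\ell\rho_0+M+\ell^{3/4}\bigr)
 \le\frac12T(\lambda)+Ch^{-4}\Bigl(M+\Bigl(\frac M{sk}\Bigr)^{3/5}\Bigr).
\]

\smallskip\noindent{\it Step 3. Conclusion.}
We iterate the last inequality along $\lambda_i=1+\frac12(9/10)^i$, $i\ge0$.
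Since $T(1)<\infty$ and $(10/9)^4<2$, we obtain, with \eqref{Tlow},
\[
 ck^2\le T(3/2)\le C\Bigl(M+\Bigl(\frac M{sk}\Bigr)^{3/5}\Bigr).
\]
Thus $sk^2\le CsM$ or $sk^{13/3}\le CM$. In the second case we use
$sM\le s+\|\omega\|_2^2\le C$ and get $sk^2\le Ck^{-1/6}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} {\rm (ii)}]
Let $S(k)=\sup_{|\psi|\ge k}|\omega|$, with $\sup\emptyset=0$, and let $L_j=4^jS(2^j)$ for
$j\ge j_0$, where $2^{j_0}\ge k_0$. We have to show that $\sum L_j<\infty$.

We call $j$ a peak if $L_i\le2^{|i-j|/4}L_j$ for all $i\ge j_0$.
By Lemma \ref{lem_theta}, $L_j\le C2^{j/8}$.
Hence, for each $i$, the maximum of $2^{-|i-j|/4}L_j$ is attained at some $j=j(i)$.
By the triangle inequality $j(i)$ is a peak, and $L_i\le2^{-|i-j(i)|/4}L_{j(i)}$.
It is therefore enough to sum $L_j$ over the peaks $j\ge j_0+2$ with $L_j>0$.

For such a peak we put $k=2^{j-2}$ and $s_j=S(2^j)/4$.
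Since $\omega\to0$ at infinity, there is $x_0$ with $|\psi(x_0)|\ge4k$ and $|\omega(x_0)|=4s_j$.
If $\psi_*(x_0)\le2k$, then \eqref{ineddy} gives $L_j\le C2^{-(3/(4\beta)-2)j}$.
Otherwise \eqref{setting} holds with $s=s_j$, and the definition of a peak gives
\eqref{peak} with an absolute constant $A$. By Lemma \ref{lem_main},
\[
 L_j\le C\bigl(s_jM(s_j)+2^{-j/6}\bigr).
\]
If $j<j'$ are peaks, then $s_{j'}\le2^{-7/4}s_j$. Summing over the peaks, we thus obtain
\[
 \sum_js_jM(s_j)=\sum_js_j+\int|\omega|\sum_{s_j<|\omega|}s_j\,dx\le C+C\int\omega^2dx<\infty .
\]
This proves \eqref{dini}. As $S$ is nonincreasing, (P$_2$) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} {\rm (iii)} and {\rm (iv)}]
We now know (P$_2$), so Lemma \ref{lem_holder} holds with $\mu=7/8$.
This gives $\psi=O(r^{7/8})$, and \eqref{point} with $\rho=r^{2/3}$ gives $v=O(r^{-1/12})$.

In the symmetric case we take the extension of $\psi$ to be odd in $x_2$.
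Then $m_+(0,\rho)=m_-(0,\rho)=:m(\rho)$. We apply Lemma \ref{lem_two} with $\nu=2/3$, and fix
$\Lambda>1$ with $\Lambda^{1/5}\ge C_2$.
If $m(\rho)\ge C_1(\Lambda\rho)^{2/3}$ for some $\rho\ge1$, then
$m(\Lambda\rho)\ge\Lambda^{9/10}m(\rho)$, and the same hypothesis holds at $\Lambda\rho$.
By induction $m(\Lambda^j\rho)\ge\Lambda^{9j/10}m(\rho)$, which contradicts $\psi=O(r^{7/8})$.
Hence $m(\rho)\le C\rho^{2/3}$.
\end{proof}

\section{Proof of Theorem \ref{thm3} and Corollary \ref{cor}}
The idea is to cut off at infinity by a function of $\omega$ and
$\gamma=\gamma_0=\Phi-\omega\psi$ instead of a function of $x$.
The error then depends only on the size of $\psi$ in terms of $\omega$,
which is controlled by \eqref{dini}.

\begin{proof}[Proof of Theorem \ref{thm3}]
By \eqref{eqs} we have
\begin{equation}\label{div}
 \diver(\Phi v-\omega\nabla\psi)=-\omega^2 ,
\end{equation}
so it suffices to prove \eqref{energy} for one value of $R$.
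If $\omega$ is constant in $\{r>r_0\}$, then $\omega=\Phi=0$ there and nothing is to be proved.
We assume that it is not constant.

Let $K(\sigma)=\sup\{|\psi(x)|;\ |\omega(x)|\ge\sigma\}$ for $\sigma>0$.
This function is finite and nonincreasing, and $|\psi|\le K(|\omega|)$ wherever $\omega\ne0$.
If $K(\sigma)>k$, then $S(k)\ge\sigma$. Hence \eqref{dini} implies
\begin{equation}\label{K}
 \int_0^1K(\sigma)^2d\sigma<\infty,\qquad\text{and so}\qquad
 \lim_{\sigma\to0}\sigma K(\sigma)^2=0 .
\end{equation}
In particular $\omega\psi\to0$, and the map $H=(\omega,\gamma)$ tends to zero at infinity.

By \eqref{gamma}, the Jacobian of $H$ is $|\nabla\omega|^2$.
The critical points of $\omega$ are isolated by the Hartman--Wintner theorem \cite{HW},
and $H$ is locally injective elsewhere. So the zero set of $H$ is countable, and we can fix
$R>r_0$ such that $H\ne0$ on the circle $r=R$.
Let $y$ be a regular value of $H$ with $0<|y|<\min_{r=R}|H|$.
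Since the Jacobian is nonnegative, the number of preimages of $y$ in $\{r>R\}$ equals
the degree of $H$ at $y$ in a large annulus $\{R<r<R'\}$.
The outer circle does not contribute to the degree, because $|H|<|y|$ on it.
The inner circle contributes a number $N$ which does not depend on $y$.
By the area formula,
\begin{equation}\label{area}
 \int_{r>R}F(\omega,\gamma)|\nabla\omega|^2dx=N\int_{\re^2}F\,dy
\end{equation}
for every $F\ge0$ supported in $\{|y|<\min_{r=R}|H|\}$.

Let $\chi\in C_0^\infty((-2,2))$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.
For small $t>0$ we put
\[
 f(\omega,\gamma)=\omega\bigl(1-\chi(\omega/t^2)\chi(\gamma/t)\bigr).
\]
As a function of $x$, $f$ vanishes for large $r$ and equals $\omega$ near $r=R$. Therefore
\begin{equation}\label{test}
 \int_{r>R}f\omega\,dx=\int_{r>R}f\Delta\psi\,dx
 =-\int_{r=R}\omega v_\tau\,ds-\int_{r>R}\nabla f\cdot\nabla\psi\,dx .
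\end{equation}
We write $\star du=\partial_1u\,dx_2-\partial_2u\,dx_1$, so that
$\nabla f\cdot\nabla\psi\,dx=d\psi\wedge\star df$. By \eqref{gamma},
\[
 \star d\omega=d\gamma+\psi\,d\omega,\qquad
 \star d\gamma=-(1+\psi^2)\,d\omega-\psi\,d\gamma .
\]
Consider the one-form
\[
 \alpha=\Bigl(\psi f_\omega-\frac{\psi^2}2f_\gamma\Bigr)d\gamma
 +\Bigl(\frac{\psi^2}2f_\omega-\Bigl(\psi+\frac{\psi^3}3\Bigr)f_\gamma\Bigr)d\omega .
\]
Since $d\omega\wedge d\gamma=|\nabla\omega|^2dx$, a direct computation gives
\[
 d\alpha=d\psi\wedge\star df+J|\nabla\omega|^2dx,\qquad
 J=\psi f_{\omega\omega}-\psi^2f_{\omega\gamma}
 +\Bigl(\psi+\frac{\psi^3}3\Bigr)f_{\gamma\gamma}.
\]
Near $r=R$ we have
$\alpha=\psi\,d\gamma+\frac12\psi^2d\omega=\psi\,d\Phi-d(\frac12\omega\psi^2)$.
On the counterclockwise circle $d\psi=-v_n\,ds$, and so
$\oint\alpha=-\oint\Phi\,d\psi=\int_{r=R}\Phi v_n\,ds$.
By Stokes' theorem, \eqref{test} becomes
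\begin{equation}\label{final}
 \int_{r>R}f\omega\,dx=\int_{r=R}(\Phi v_n-\omega v_\tau)\,ds+\int_{r>R}J|\nabla\omega|^2dx .
\end{equation}
The second derivatives of $f$ are supported in $\{|\omega|\le2t^2,\ |\gamma|\le2t\}$ and satisfy
\[
 |f_{\omega\omega}|\le Ct^{-2}1_{\{|\omega|\ge t^2\}},\qquad
 |f_{\omega\gamma}|\le Ct^{-1},\qquad |f_{\gamma\gamma}|\le Ct^{-2}|\omega| .
\]
We have $\nabla\omega=0$ a.e.\ on $\{\omega=0\}$, and $|\psi|\le K(|\omega|)$ elsewhere.
Thus, by \eqref{area},
\[
 \int_{r>R}|J||\nabla\omega|^2dx\le CN\Bigl(tK(t^2)+\int_0^{2t^2}K^2d\sigma
 +\frac1t\int_0^{2t^2}\sigma(K+K^3)\,d\sigma\Bigr).
\]
By \eqref{K}, each term on the right tends to zero as $t\to0$.
The left-hand side of \eqref{final} tends to $\int_{r>R}\omega^2dx$ by dominated convergence.
This proves \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $v=0$ on $\partial\Omega$, the flux vanishes and $\psi$ is defined in $\overline\Omega$.
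Let $R$ be large. We integrate \eqref{div} over $\Omega\cap B_R$.
Both $v$ and $\nabla\psi$ vanish on $\partial\Omega$, and hence
\[
 \int_{\Omega\cap B_R}\omega^2dx=-\int_{r=R}(\Phi v_n-\omega v_\tau)\,ds .
\]
Adding \eqref{energy}, we get $\omega\equiv0$ in $\Omega$.
So $v$ is harmonic, and it vanishes on $\partial\Omega$ and at infinity.
By the maximum principle, $v\equiv0$.

For the last assertion, suppose that the closed streamlines, or the stagnation points,
lie in a disc $B_{R_1}\supset\partial\Omega$. Let $k>\sup_{\Omega\cap B_{R_1}}|\psi|$.
A bounded component of $\{|\psi|>k\}$ would lie outside $B_{R_1}$.
It would contain a local extremum of $\psi$ and, by Sard's theorem, a closed streamline.
Hence there is no such component, and (E$_0$) holds.
\end{proof}

\end{document}
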